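\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Cmax}{\mathcal{C}_{\max}}
\newcommand{\FF}{\mathcal{F}}

\title{Sharp universal bounds for the largest component in inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary random graph on $n$ vertices with independent edges, the edge $ij$ being present with probability $1-e^{-K_{ij}}$. We show that if the largest eigenvalue of $K$ is at most one, then the largest component has at least $An^{2/3}$ vertices with probability at most $4e^{-A^3/8}$, for every $n$ and $A$. This is the exponent of the critical Erd\H{o}s-R\'enyi graph, which we show to be extremal also above criticality and on the scale of large deviations. The proof rests on a new inequality for monotone threshold processes, which turns the mean-field variational formula into a non-asymptotic upper bound for every $K$. We also prove that, for percolation at $p=1/(d-1)$, the random $d$-regular graph is extremal among all graphs of maximum degree $d$. Finally, we bound the probability of an unusually small largest component in every random graph with independent edges.
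\end{abstract}

\section{Introduction}
Random graphs whose edges are independent but not equally likely are the basic model for networks in which vertices play different roles. Bollob\'as, Janson and Riordan \cite{BJR} proved, for a large class of such graphs, that a giant component exists precisely when a certain operator has norm greater than one. It is natural to ask how unlikely a very large, or a very small, maximal component is when this norm equals one.

Precise answers are known for highly symmetric models. Pittel \cite{Pit} and Roberts \cite{Rob} showed that the critical Erd\H{o}s-R\'enyi graph has a component with more than $An^{2/3}$ vertices with probability of order $A^{-3/2}e^{-A^3/8}$. Nachmias and Peres \cite{NP,NP2} introduced a martingale method which gives bounds of the form $e^{-cA^3}$ for this graph and for percolation on a random regular graph. For the latter model the correct order was found by De Ambroggio and Roberts \cite{DR}.

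Among inhomogeneous models, the best understood are those of rank one, such as the Norros-Reittu graph \cite{NR}. When the vertex weights have power-law exponent $\tau$, van der Hofstad \cite{vdH} showed that the largest critical component has order $n^{2/3}$ for $\tau>4$ and $n^{(\tau-2)/(\tau-1)}$ for $\tau\in(3,4)$. In the second case the upper tail of the scaling limit was computed in \cite{HKL}. Moderate deviations for a class of rank-one graphs are obtained in \cite{Dyn}.

De Ambroggio and Pachon \cite{DP}, whose work is our starting point, adapted the martingale method to the Norros-Reittu graph. They showed that the largest component exceeds $A$ times its typical order with probability at most of order $e^{-cA^3}$ for $\tau>4$ and $e^{-cA}$ for $\tau\in(3,4)$. These bounds require exactly Pareto weights, a restriction they expected to be unnecessary, and $A$ at most a small power of $n$. They also gave polynomial bounds for the lower tail. Stretched exponential lower tails for some other models were later proved in \cite{DA}.

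Beyond rank one, scaling limits \cite{BBBSW,HS} and a large deviation principle \cite{AKLP} are known for kernels satisfying regularity conditions. Much less is known for arbitrary edge probabilities. Lemonnier, Scaman and Vayatis \cite{LSV} proved that the largest component has expected size $O(n^{2/3})$ whenever the matrix $(-\log(1-p_{ij}))$ has spectral radius at most one. Similarly, Proposition 1 in \cite{NP2} gives a polynomial tail on the scale $n^{2/3}$ for percolation at $p=1/(d-1)$ on any $d$-regular graph. Hutchcroft's universal tightness theorem \cite{Hut} upgrades both results to a tail of order $e^{-cA}$. We know of nothing stronger in this generality.

In this paper we determine the optimal exponent, including its constant, in both of these general settings. Among all graphs with a given spectral radius $\lambda\geq1$, no upper tail is heavier, at the level of the exponent, than that of the Erd\H{o}s-R\'enyi graph. Among graphs of maximum degree $d$ the same role is played by the random regular graph. No regularity, expansion or moment assumption is made, and the bounds hold for every $n$.

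In the martingale method the cubic exponent comes from the drift of the exploration process, which is essentially a known function of time. For a general matrix this is no longer so, since the drift depends on which vertices have been found. We replace the martingale by a comparison between two threshold processes (Theorem \ref{key}). It yields a variational bound valid for every matrix, which also gives the exponent $\tau-1$ for heavy-tailed models that are not of rank one.

We complement these results with two elementary inequalities which bound both tails, in any graph, in terms of the cluster of a typical vertex.\\

\textbf{\textit{Structure of the paper.}} Section 2 describes the model and Section 3 contains the results. In Section 4 we represent clusters by a threshold process and prove the comparison inequality. The results are proved in Section 5.\\

\textbf{\textit{Notation.}} We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$, and we set $0\log0=0$. The Euclidean inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $1_U$ is the indicator vector of $U\subset[n]$. The component (or cluster) of a vertex $v$ is $\CC(v)$, and $|\Cmax|=\max_v|\CC(v)|$. The vertex $V_n$ is uniform on $[n]$ and independent of the graph.

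\section{The model}
Let $K=(K_{ij})_{i,j\in[n]}$ be a symmetric matrix with non-negative entries. The random graph $G(K)$ has vertex set $[n]$, and for $i<j$ the edge $ij$ is present with probability $1-e^{-K_{ij}}$, independently of the other edges. Every random graph with independent edges, each having probability less than one, is of this form. The diagonal of $K$ does not affect the graph. We denote the largest eigenvalue of $K$ by
\[
\nu(K)=\max_{f\neq0}\frac{\langle f,Kf\rangle}{\|f\|^2}.
\]
The Norros-Reittu graph with weights $(w_i)$ corresponds to $K_{ij}=w_iw_j/\sum_lw_l$, and then $\nu(K)=\sum_iw_i^2/\sum_iw_i$. Equal weights give the Erd\H{o}s-R\'enyi graph $G(n,p)$.

For $f\in[0,1]$ and $h>0$ let
\[
J(f,h)=f\log\frac{f}{1-e^{-h}}+(1-f)\log\frac{1-f}{e^{-h}}\quad\text{if }f>1-e^{-h},
\]
and $J(f,h)=0$ otherwise. This is the upper-tail rate function of a Bernoulli variable with mean $1-e^{-h}$. Equivalently,
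\begin{equation}\label{legendre}
J(f,h)=\sup_{t\geq0}\{tf-\varphi(t,h)\},\qquad \varphi(t,h)=\log\big(e^t-(e^t-1)e^{-h}\big).
\end{equation}
For $t\geq0$ the function $\varphi$ is convex in $t$, and concave and non-decreasing in $h$. In particular $J$ is jointly convex.

We recall three results against which ours should be measured. First, for $G(n,p)$ with $p=(1+\mu n^{-1/3})/n$ and $\mu$ fixed, it follows from \cite{Pit,Rob} that, as $A\to\infty$,
\begin{equation}\label{pittel}
\lim_{n\to\infty}\Prob(|\Cmax|\geq An^{2/3})\sim cA^{-3/2}e^{-A(A-2\mu)^2/8}.
\end{equation}
Second, for $G(n,\lambda/n)$ with $\lambda\geq1$, and $a\in(0,1)$ such that $a>1-e^{-\lambda a}$, O'Connell \cite{OC} showed that
\begin{equation}\label{oconnell}
\lim_{n\to\infty}n^{-1}\log\Prob(|\Cmax|\geq an)=-J(a,\lambda a).
\end{equation}
Third, for percolation at $p=1/(d-1)$ on a uniformly random $d$-regular graph, with $d\geq3$ fixed and $A_0\leq A=o(n^{1/30})$, Theorem 1.1 in \cite{DR} states that, up to constant factors,
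\begin{equation}\label{regular}
\Prob(|\Cmax|>An^{2/3})\asymp A^{-3/2}\exp\Big\{-\frac{(d-1)(d-2)}{8d^2}A^3\Big\}.
\end{equation}

\section{Results}
Our main theorem says that the exponents in \eqref{pittel} and \eqref{oconnell} give upper bounds for every inhomogeneous random graph.

\begin{thm}\label{main}
The following hold for $G(K)$, for every $n$ and every $K$.
\begin{itemize}
\item[(i)] If $\lambda\geq1$ and $\nu(K)\leq\lambda$ then, for all $a\in(0,1]$,
\[
\Prob(|\Cmax|\geq an)\leq4e^{-nJ(a,\lambda a)}.
\]
\item[(ii)] If $\mu\in\mathbb{R}$ and $\nu(K)\leq1+\mu n^{-1/3}$ then, for all $A>0$ with $A\geq2|\mu|$,
\[
\Prob(|\Cmax|\geq An^{2/3})\leq4e^{-A(A-2\mu)^2/8}.
\]
\end{itemize}
\end{thm}

\begin{obs}
By \eqref{pittel} and \eqref{oconnell} neither exponent can be improved. We do not recover the polynomial factor $A^{-3/2}$ in \eqref{pittel}. The restriction $\lambda\geq1$ in (i) cannot be dropped: for fixed $\lambda<1$, a star with $\nu(K)=\lambda$ has a component of order $\sqrt n$.
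\end{obs}

Theorem \ref{main} follows from a bound which uses the whole matrix. For $k\in(0,n]$ let $\Delta_k=\{f\in[0,1]^n:\sum_if_i=k\}$.

\begin{thm}\label{variational}
For every $K$, every $k\in(0,n]$ and every $b>0$,
\begin{equation}\label{var1}
\Prob(|\Cmax|\geq k)\leq\frac{1}{1-e^{-bk}}\exp\Big\{-\min_{f\in\Delta_k}\sum_{i=1}^nJ\big(f_i,b+(Kf)_i\big)\Big\}.
\end{equation}
Moreover,
\begin{equation}\label{var2}
\Prob(|\Cmax|\geq k)\leq4\exp\Big\{-\min_{f\in\Delta_k}\Big(\frac18\sum_{i=1}^nf_i^3+\frac12\langle f,(I-K)f\rangle\Big)\Big\}.
\end{equation}
\end{thm}

The sum in \eqref{var1} is the cost, in the mean-field approximation, of a cluster containing each vertex $i$ with probability $f_i$. Functionals of this type appear in \cite{AKLP} as limits for regular kernels. The point of \eqref{var1} is that it holds with no error term, however sparse or irregular $K$ is.

When $K$ has a spectral gap, the minimum in \eqref{var2} is controlled by the leading eigenvector. Let $u$ be a non-negative eigenvector for $\nu(K)$, normalised so that $\sum_iu_i=n$, and define
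\[
\Psi(a)=\sum_{i=1}^n\min\{(au_i)^2,(au_i)^3\},\qquad\Theta(a)=\min\{\Psi(a),na^2\}.
\]

\begin{thm}\label{gap}
Suppose that the second largest eigenvalue of $K$ is at most $1-\eta$, where $\eta\in(0,1]$. If $a\in(0,1]$ and $(\nu(K)-1)a^2\|u\|^2\leq\eta\Theta(a)/128$, then
\[
\Prob(|\Cmax|\geq an)\leq4e^{-\eta\Theta(a)/1024}.
\]
\end{thm}

\begin{cor}\label{power}
Let $\tau\in(3,4)$, $\eta,c_0\in(0,1]$ and $C_0>0$. Suppose that the second largest eigenvalue of $K$ is at most $1-\eta$, and that
\[
\nu(K)\leq1+C_0n^{-\frac{\tau-3}{\tau-1}},\qquad\|u\|^2\leq C_0n,\qquad u_i\geq c_0(n/i)^{\frac1{\tau-1}}\text{ for }i\leq c_0n.
\]
Then there are $c,A_0>0$, depending only on $\tau,\eta,c_0,C_0$, such that for all $A\geq A_0$
\[
\Prob\big(|\Cmax|\geq An^{\frac{\tau-2}{\tau-1}}\big)\leq4e^{-cA^{\tau-1}}.
\]
\end{cor}

\begin{obs}
Consider the critical Norros-Reittu graph of \cite{vdH,DP}, where $w_i=[1-F]^{-1}(i/n)$ for a distribution function $F$ whose first two moments $m_1,m_2$ are equal, positive and finite. Comparing sums with integrals gives $\sum_iw_i^2\leq nm_2$ and $\sum_iw_i\geq nm_1-\sqrt{nm_2}$, so that $\nu(K)\leq1+O(n^{-1/2})$. Thus Theorem \ref{main} gives a cubic exponent with no further assumption on $F$. If $1-F(x)\sim c_Fx^{-(\tau-1)}$ with $\tau\in(3,4)$, then Corollary \ref{power} applies with $\eta=1$, and it replaces the bound $e^{-cA}$ of \cite{DP} by $e^{-cA^{\tau-1}}$. By \cite{HKL} the power $\tau-1$ is optimal.
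\end{obs}

For percolation on a graph of bounded degree, the condition $\nu(K)\leq1$ stops short of the threshold $p=1/(d-1)$. The next theorem reaches it.

\begin{thm}\label{degree}
Let $d\geq3$, let $G$ be any graph on $[n]$ with maximum degree at most $d$, and retain its edges independently with probability $p\leq1/(d-1)$. Then, for all $k\in[n]$,
\[
\Prob(|\Cmax|\geq k)\leq5\exp\Big\{-\Big(1-56\Big(\frac kn\Big)^{1/4}\Big)\frac{(d-1)(d-2)}{8d^2}\,\frac{k^3}{n^2}\Big\}.
\]
\end{thm}

By \eqref{regular}, the constant $(d-1)(d-2)/(8d^2)$ is best possible for each $d$. Note that $d$ is allowed to depend on $n$.

Our last theorem gives up sharp constants, but it covers the lower tail and applies at any critical point. Let $\theta(j)=\Prob(|\CC(V_n)|\geq j)$, and let $N_j$ be the number of components with at least $j$ vertices.

\begin{thm}\label{both}
For every random graph on $[n]$ with independent edges, and all integers $j,r\geq1$,
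\[
\Prob(|\Cmax|<j)\leq e^{-\E N_j}\qquad\text{and}\qquad\Prob(|\Cmax|\geq2jr)\leq\frac1{r!}\Big(\frac{n\theta(j)}{j}\Big)^r.
\]
\end{thm}

\begin{cor}\label{exponents}
Let $\delta\geq1$ and $m=n^{\delta/(\delta+1)}$. Suppose that $c_0j^{-1/\delta}\leq\theta(j)\leq C_0j^{-1/\delta}$ for all integers $1\leq j\leq c_0m$. Then there are $c,A_0>0$, depending only on $\delta,c_0,C_0$, such that for all $A\geq A_0$
\[
\Prob(|\Cmax|<m/A)\leq e^{-cA^{(\delta+1)/\delta}}\qquad\text{and}\qquad\Prob(|\Cmax|\geq Am)\leq e^{-cA^{\delta+1}}.
\]
\end{cor}

\begin{obs}
The hypothesis holds for the critical Norros-Reittu graphs studied in \cite{vdH}, with $\delta=\min\{\tau,4\}-2$ (see Proposition 2.4 there). So the lower-tail bounds $O(A^{-1/4})$ and $O(A^{-1})$ of \cite{DP} become $e^{-cA^{3/2}}$ and $e^{-cA^{(\tau-1)/(\tau-2)}}$, respectively. The hypothesis also holds, with $\delta=2$, for critical percolation on the hypercube and on high-dimensional tori \cite{BCHSS1,BCHSS2}. The power $3/2$ is the correct one for $G(n,1/n)$ \cite{Pit}. The proof of the upper-tail bound splits a spanning tree and applies the BK inequality, an idea taken from \cite{Hut}. For planar lattices, a bound of this shape is due to Kiss \cite{Kiss}.
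\end{obs}

\section{Threshold process representation of the clusters}
For each $i\in[n]$ let $H_i$ be a function from the subsets of $[n]$ to $[0,\infty)$ such that $H_i(U)\leq H_i(U')$ whenever $U\subset U'$. We think of $H_i(U)$ as the pressure exerted on $i$ by the set $U$. Let $\xi_1,\dots,\xi_n$ be independent \textit{thresholds} with values in $[0,\infty]$, and suppose that $F_i(h)=\Prob(\xi_i\leq h)$ is continuous on $[0,\infty)$. Define
\[
S_0=\emptyset,\qquad S_{t+1}=\{i:\xi_i\leq H_i(S_t)\}.
\]
These sets increase to a \textit{final set} $S$. This is the general threshold model of \cite{KKT}.

To relate it to $G(K)$, we mark each vertex independently with probability $1-e^{-b}$, as in the ghost field method of \cite{AB}. The following is Sellke's construction \cite{Sel}; a proof is given in the appendix.

\begin{prop}\label{sellke}
The union of the components of $G(K)$ that contain a marked vertex has the same law as the final set $S$ obtained from $H_i(U)=b+(K1_U)_i$ and $F_i(h)=1-e^{-h}$.
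\end{prop}

The next theorem is the key to the paper. It says that, for a certain class of product observables, a monotone system does no better than the best choice of deterministic pressures.

\begin{thm}\label{key}
For $i\in[n]$ let $z_i>0$, let $\psi_i:[0,\infty)\to(0,\infty)$ be continuous and non-increasing, and set
\[
M_i=\sup_{h\geq0}\psi_i(h)\big(1-F_i(h)+z_iF_i(h)\big).
\]
Then
\[
\E\Big[\prod_{i\in S}z_i\prod_{i=1}^n\psi_i(H_i(S))\Big]\leq\prod_{i=1}^nM_i.
\]
\end{thm}

\begin{proof}
We construct new thresholds under which every outcome is at least as likely as its normalised weight. Omitting the index $i$, define
\[
\widetilde F(h)=\frac zM\max_{0\leq s\leq h}F(s)\psi(s).
\]
This function is continuous, non-decreasing and at most one, so it is the distribution function of a threshold $\widetilde\xi\in[0,\infty]$. It has three properties:
\begin{align}
\widetilde F(h)&\geq zF(h)\psi(h)/M,\label{pa}\\
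1-\widetilde F(h)&\geq(1-F(h))\psi(h)/M,\label{pb}\\
\widetilde F(s)F(h)&\geq\widetilde F(h)F(s)\qquad(s\leq h).\label{pc}
\end{align}
The first is immediate. For the others, let $r\leq h$ attain the maximum defining $\widetilde F(h)$. By the definition of $M$ we have $1-\widetilde F(h)\geq(1-F(r))\psi(r)/M$. This gives \eqref{pb}, because $(1-F)\psi$ is non-increasing. If $r\leq s$ then $\widetilde F(s)=\widetilde F(h)$ and \eqref{pc} is clear. If $r>s$ then
\[
\widetilde F(h)F(s)=\frac zMF(r)\psi(r)F(s)\leq\frac zMF(h)\psi(s)F(s)\leq F(h)\widetilde F(s).
\]

Let $\widetilde S$ be the final set for the same functions $H_i$ and independent thresholds $\widetilde\xi_i$. Fix $U$ with $\Prob(S=U)>0$ and put $h_i=H_i(U)$. Let $E_U$ be the event that the process in which only vertices of $U$ are allowed to join has final set $U$. This event depends only on $(\xi_i)_{i\in U}$, it is preserved when these thresholds are lowered, and it implies that $\xi_i\leq h_i$ for all $i\in U$.

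We have $S=U$ if and only if $E_U$ occurs and $\xi_i>h_i$ for all $i\notin U$. Indeed, the latter condition is necessary for $S=U$, and by monotonicity it forces $S_t\subset U$ for all $t$. Therefore
\[
\Prob(S=U)=\alpha\prod_{i\in U}F_i(h_i)\prod_{i\notin U}(1-F_i(h_i)),\qquad\alpha=\Prob(E_U\mid\xi_i\leq h_i\ \forall i\in U).
\]
The same formula holds for $\widetilde S$, with $\widetilde F_i$ and $\widetilde\alpha$; here $\widetilde F_i(h_i)>0$ for $i\in U$ by \eqref{pa}. By \eqref{pc}, the law of $\widetilde\xi_i$ given $\widetilde\xi_i\leq h_i$ is stochastically smaller than the law of $\xi_i$ given $\xi_i\leq h_i$. Since $E_U$ is decreasing and the thresholds are independent, $\widetilde\alpha\geq\alpha$. Together with \eqref{pa} and \eqref{pb} this yields
\[
\Prob(\widetilde S=U)\geq\Prob(S=U)\prod_{i\in U}z_i\prod_{i=1}^n\frac{\psi_i(H_i(U))}{M_i}.
\]
Summing over $U$ completes the proof, since the left-hand sides add up to at most one.
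\end{proof}

\begin{cor}\label{convex}
Let $b>0$, let $S$ be as in Proposition \ref{sellke}, and put $\Phi(f)=\sum_iJ(f_i,b+(Kf)_i)$. For every non-empty closed convex set $\mathcal D\subset[0,1]^n$,
\[
\Prob(1_S\in\mathcal D)\leq\exp\Big\{-\min_{f\in\mathcal D}\Phi(f)\Big\}.
\]
\end{cor}

\begin{proof}
For $t\in[0,\infty)^n$ and $f\in\mathcal D$ define
\[
\Lambda(t,f)=\langle t,f\rangle-\sum_i\varphi\big(t_i,b+(Kf)_i\big).
\]
This function is continuous, concave in $t$ and convex in $f$. Fix $t$ and let $f^*$ minimise $\Lambda(t,\cdot)$ on $\mathcal D$. Put $h_i^*=b+(Kf^*)_i$ and $y_i=\partial_h\varphi(t_i,h_i^*)\geq0$. Optimality of $f^*$ gives $\langle t-K^\top y,f-f^*\rangle\geq0$ for all $f\in\mathcal D$. Hence, on the event $\{1_S\in\mathcal D\}$,
\[
\sum_{i\in S}t_i-\sum_iy_iH_i(S)\geq\langle t,f^*\rangle-\langle y,h^*\rangle.
\]
Apply Theorem \ref{key} with $z_i=e^{t_i}$ and $\psi_i(h)=e^{-y_ih}$. Since $\varphi$ is concave in $h$, we have $\log M_i=\varphi(t_i,h_i^*)-y_ih_i^*$. By Markov's inequality,
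\[
\Prob(1_S\in\mathcal D)\leq e^{-\langle t,f^*\rangle+\langle y,h^*\rangle}\prod_iM_i=e^{-\Lambda(t,f^*)}.
\]
As $\mathcal D$ is compact and convex, the minimax theorem \cite{Sion} and \eqref{legendre} give $\sup_t\min_f\Lambda=\min_f\sup_t\Lambda=\min_f\Phi$.
\end{proof}

\begin{obs}
The proof of Corollary \ref{convex} does not use the symmetry of $K$. It therefore also bounds the final size of an epidemic with independent transmissions on any weighted directed network.
\end{obs}

\section{Proofs}

\subsection{Preliminaries}
We state two lemmas, whose proofs are deferred to Subsection \ref{aux}. Write $\ell(x)=x\log x$ and, for $\kappa\in(0,1]$ and $f\in[0,1]$,
\[
Q_\kappa(f)=\ell(1+\kappa f)+\ell(1-f)-\ell(1-(1-\kappa)f).
\]

\begin{lem}\label{Q}
For all $h>0$ we have $J(f,h)+\kappa fh\geq Q_\kappa(f)$, with equality if $1-e^{-h}=f/(1+\kappa f)$. Moreover $Q_\kappa(0)=Q_\kappa'(0)=0$, the function $Q_\kappa'$ is convex on $[0,1)$, and
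\begin{equation}\label{cubic}
Q_\kappa(f)\geq\kappa f^2+\tfrac12\kappa(1-\kappa)f^3.
\end{equation}
\end{lem}

\begin{lem}\label{split}
A tree with at least $2jr$ vertices contains edge-disjoint subtrees $T_1,\dots,T_r$ and pairwise disjoint vertex sets $U_1,\dots,U_r$ such that $U_i$ is contained in $T_i$ and $|U_i|\geq j$.
\end{lem}

We also use the BK inequality \cite{BK}: when edges are independent, the probability that increasing events $E_1,\dots,E_r$ are witnessed by disjoint sets of present edges is at most $\prod_i\Prob(E_i)$.

\subsection{Proof of Theorems \ref{main}, \ref{variational} and \ref{gap} -- large components under a spectral condition}

\subsubsection{Proof of Theorem \ref{variational}}
Given that $|\Cmax|\geq k$, a largest component contains a marked vertex with probability at least $1-e^{-bk}$. By Proposition \ref{sellke},
\[
(1-e^{-bk})\Prob(|\Cmax|\geq k)\leq\Prob(|S|\geq k).
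\]
Apply Corollary \ref{convex} with $\mathcal D=\{f\in[0,1]^n:\sum_if_i\geq k\}$. The function $\Phi$ is convex and non-negative with $\Phi(0)=0$, so $\Phi(sf)\leq\Phi(f)$ for $s\in[0,1]$. Its minimum over $\mathcal D$ is therefore attained on $\Delta_k$, which proves \eqref{var1}.

By Lemma \ref{Q}, for $f\in\Delta_k$ we have $\Phi(f)\geq\sum_iQ_\kappa(f_i)-\kappa\langle f,Kf\rangle-\kappa bk$. Taking $b=(\log2)/k$ we obtain, for every $\kappa\in(0,1]$,
\begin{equation}\label{kappa}
\Prob(|\Cmax|\geq k)\leq4\exp\Big\{-\min_{f\in\Delta_k}\Big(\sum_iQ_\kappa(f_i)-\kappa\langle f,Kf\rangle\Big)\Big\}.
\end{equation}
The choice $\kappa=1/2$ and \eqref{cubic} give \eqref{var2}.\qed

\subsubsection{Proof of Theorem \ref{main}}
(i) We may assume that $a>1-e^{-\lambda a}$, as otherwise $J(a,\lambda a)=0$. Let
\[
\kappa=\frac1{1-e^{-\lambda a}}-\frac1a,\qquad R(x)=Q_\kappa(x)-\kappa\lambda x^2.
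\]
Then $\kappa>0$, and $\kappa\leq1$ because $1-e^{-\lambda a}\geq1-e^{-a}\geq a/(1+a)$. The equality case of Lemma \ref{Q} gives $R(a)=J(a,\lambda a)\geq0$. Since $\langle f,Kf\rangle\leq\lambda\|f\|^2$, by \eqref{kappa} it suffices to show that
\begin{equation}\label{jensen}
\sum_iR(f_i)\geq nR(a)\qquad\text{for all }f\in\Delta_{an}.
\end{equation}
This is trivial if $a=1$, so let $a<1$. The function $R$ need not be convex, but $R'$ is convex and $R'(0)=0$. Hence $R'(x)\leq(x/a)R'(a)$ for $x\leq a$, and the reverse inequality holds for $a\leq x<1$. Integrating over $[0,a]$ gives $0\leq R(a)\leq aR'(a)/2$, so $R'(a)\geq0$. It follows that $R'\leq R'(a)$ on $[0,a]$ and $R'\geq R'(a)$ on $[a,1)$. Thus $R(x)\geq R(a)+R'(a)(x-a)$ on $[0,1]$, and summing over $x=f_i$ proves \eqref{jensen}.

(ii) Put $a=An^{-1/3}$ and $\varepsilon=\mu n^{-1/3}$. We may assume that $a\leq1$ and $A>2\mu$. Let $\kappa=1/2-\varepsilon/a\in(0,1]$ and
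\[
q(x)=-\kappa\varepsilon x^2+\tfrac12\kappa(1-\kappa)x^3,\qquad\text{so that}\qquad nq(a)=\frac{A(A-2\mu)^2}8.
\]
If $\mu\geq0$, Lemma \ref{Q} gives $J(a,(1+\varepsilon)a)\geq q(a)$, and we apply (i) with $\lambda=1+\varepsilon$. If $\mu<0$, then $q$ is convex on $[0,1]$. By \eqref{cubic} and Jensen's inequality, the expression minimised in \eqref{kappa} is at least $\sum_iq(f_i)\geq nq(a)$.\qed

\subsubsection{Proof of Theorem \ref{gap} and Corollary \ref{power}}
Let $f\in\Delta_{an}$ and write $f=\alpha u+g$, with $g$ orthogonal to $u$; note that $\alpha\geq0$. Write $\Theta=\Theta(a)$, and let $\mathcal E$ be the expression minimised in \eqref{var2}. The assumptions give
\[
\mathcal E\geq\sum_i\Big(\frac{f_i^3}8+\frac{\eta g_i^2}2\Big)-\frac{\alpha^2}{a^2}\,\frac{\eta\Theta}{256}.
\]
If $\alpha<a/2$ then $\sum_ig_i\geq an/2$, so $\|g\|^2\geq na^2/4\geq\Theta/4$. Hence $\mathcal E\geq\eta\Theta/8-\eta\Theta/1024$.

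Suppose that $\alpha\geq a/2$. For each $i$, either $f_i\geq\alpha u_i/2$ or $|g_i|\geq\alpha u_i/2$, so the sum above is at least $\eta\Psi(\alpha)/64$. Also
\[
\frac{\Psi(\alpha)}{\alpha^2}=\sum_iu_i^2\min\{1,\alpha u_i\}\geq\frac{\Psi(a)}{2a^2}\geq\frac{\Theta}{2a^2}.
\]
Therefore $\mathcal E\geq(\alpha^2/a^2)\eta\Theta/256\geq\eta\Theta/1024$. In both cases Theorem \ref{gap} follows from \eqref{var2}.

For the corollary put $a=An^{-1/(\tau-1)}$, which we may assume to be at most one. If $i\leq(c_0A)^{\tau-1}$ then $i\leq c_0n$ and $au_i\geq1$. Moreover $na^2\geq na^{\tau-1}=A^{\tau-1}$. Hence $\Theta(a)\geq(c_0A)^{\tau-1}/2$ for $A\geq1/c_0$. On the other hand $(\nu(K)-1)a^2\|u\|^2\leq C_0^2A^2$. Since $\tau>3$, Theorem \ref{gap} applies for all large $A$.\qed

\subsection{Proof of Theorem \ref{degree} -- large components in graphs of bounded degree}
Here we do use a supermartingale. Each active half-edge is weighted by the probability that a random walk started along it avoids the explored set for a long time. A deterministic lemma then shows that these walks must return to the explored set often enough.

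Put $D=d-1$ and $a=k/n$. We may assume that $56a^{1/4}<1$ and $k^3\geq n^2$, since otherwise the bound exceeds one. Let $L=a^{-3/4}$ and $s=1-1/L$.

Give each vertex exactly $d$ \textit{darts}; this vertex is their \textit{tail}. Each edge of $G$ pairs a dart $x$ at one endpoint with a dart $\bar x$ at the other, and for unused darts we set $\bar x=x$. The \textit{head} of $x$ is the tail of $\bar x$. A dart $x'$ \textit{follows} $x$ if its tail is the head of $x$ and $x'\neq\bar x$. Every dart has exactly $D$ followers. A \textit{path} is a sequence $x_1,\dots,x_l$ in which each dart follows the previous one, and its weight is $(s/D)^{l-1}$. Its reversal $\bar x_l,\dots,\bar x_1$ is also a path.

For $S\subset[n]$ let $r_S(x)$ be the total weight of the paths that start with $x$ and whose last head, but no earlier one, lies in $S$. This is the probability that a non-backtracking walk, killed with probability $1-s$ after each step, reaches $S$. So $r_S(x)$ lies in $[0,1]$ and increases with $S$. It equals one if the head of $x$ is in $S$, and otherwise
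\begin{equation}\label{harm}
r_S(x)=\frac sD\sum_{x'\text{ follows }x}r_S(x').
\end{equation}

A \textit{growth sequence} consists of a set $S_0$ and darts $z_1,\dots,z_T$ such that $z_t$ has its tail in $S_{t-1}$ and its head $w_t$ outside $S_{t-1}$, where $S_t=S_{t-1}\cup\{w_t\}$. For such a sequence let
\[
\rho_t=\frac1D\sum_{x\text{ follows }z_t}r_{S_t}(x).
\]
The next lemma is proved in Subsection \ref{aux}.

\begin{lem}\label{return}
Every growth sequence with $|S_0|\leq2/a$ and $|S_T|=k$ satisfies
\[
\frac1L\sum_{t=1}^T\rho_t\geq\Gamma:=(1-28a^{1/4})\frac{(d-2)k^2}{2dn}.
\]
\end{lem}

Sample $\lceil1/a\rceil$ independent uniform vertices, independently of the percolation, and let $S_0$ be the set that they form. Then $|S_0|\leq2/a\leq a^{-2}\leq k$. Start with $S=S_0$ and declare active all darts with tail in $S_0$. As long as $|S|<k$ and some active dart $x$ has its head outside $S$, deactivate one such $x$ and reveal whether its edge is retained. If it is, add the head of $x$ to $S$ and activate the followers of $x$.

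No edge is revealed twice, and the successful darts form a growth sequence. If the procedure stops with $|S|<k$, then $S$ is the union of the clusters meeting $S_0$. Writing $B$ for the event that $|S|$ reaches $k$, we therefore have
\begin{equation}\label{seed}
\Prob(B)\geq(1-e^{-1})\Prob(|\Cmax|\geq k).
\end{equation}

Let $y=\Gamma/((d-2)k)$, so that $0<y\leq a/(2d)$. Consider the process
\[
Y=\exp\Big\{y\sum_{x\text{ active}}(1-r_S(x))+\sum_t\Big(\frac{Dy\rho_t}L-\frac{D(D-1)y^2}2\Big)\Big\},
\]
where the second sum runs over the vertices added so far. We claim that $Y$ is a supermartingale.

Suppose that we are about to test $x$, with head $w$. Let $\rho$ be the average of $r_{S\cup\{w\}}$ over the followers of $x$, and put $q=y(1-s\rho)\in[0,y]$. By \eqref{harm} we have $r_S(x)\leq s\rho$, so deactivating $x$ lowers $\log Y$ by at least $q$. If the edge is retained, the terms of the previously active darts can only decrease, and the new terms add up to
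\[
Dy(1-\rho)+\frac{Dy\rho}L-\frac{D(D-1)y^2}2\leq Dq-\frac{D(D-1)q^2}2\leq\log\big(1+D(e^q-1)\big).
\]
The last inequality holds because the right-hand side vanishes at $q=0$, has derivative $D$ there, and has second derivative at least $-D(D-1)$ on $[0,\infty)$. Hence $Y$ is multiplied, in conditional expectation, by at most $e^{-q}(1+pD(e^q-1))\leq1$. This proves the claim.

Initially $\log Y\leq yd|S_0|\leq1$. On $B$, Lemma \ref{return} shows that the final value satisfies
\[
\log Y\geq Dy\Gamma-\frac{D(D-1)y^2k}2=\frac{D\Gamma^2}{2(d-2)k}\geq(1-56a^{1/4})\frac{(d-1)(d-2)}{8d^2}\,\frac{k^3}{n^2}.
\]
The procedure has at most $dn$ steps, so optional stopping and Markov's inequality bound $\Prob(B)$. The theorem follows from \eqref{seed}, because $e/(1-e^{-1})<5$.\qed

\subsection{Proof of Theorem \ref{both} and Corollary \ref{exponents} -- small and large components in any graph}
Let $X$ be the number of vertices in components of size at least $j$, and put $Z(h)=\E e^{-hX}$. For $U\subset[n]$, let $X_U$ be the same quantity for the subgraph induced on $[n]\setminus U$, and let $B_U$ be the event that $U$ is a component. Then $X_U\leq X$, and $X_U$ is independent of $B_U$. If $|U|\geq j$, then $X=|U|+X_U$ on $B_U$. Hence, for $h\geq0$,
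\[
-Z'(h)=\sum_{|U|\geq j}|U|e^{-h|U|}\Prob(B_U)\E e^{-hX_U}\geq Z(h)\sum_{|U|\geq j}|U|e^{-h|U|}\Prob(B_U).
\]
Dividing by $Z(h)$ and integrating over $(0,\infty)$ gives $-\log\Prob(X=0)\geq\sum_{|U|\geq j}\Prob(B_U)=\E N_j$. This is the first inequality.

For the second, count the tuples $(v_1,\dots,v_r)\in[n]^r$ for which the events $\{|\CC(v_i)|\geq j\}$ are witnessed by disjoint sets of edges. By the BK inequality their expected number is at most $(n\theta(j))^r$. If $|\Cmax|\geq2jr$, then Lemma \ref{split}, applied to a spanning tree of a largest component, produces at least $r!\,j^r$ such tuples. Markov's inequality completes the proof of the theorem.

We turn to the corollary, taking $A$ large throughout. For the lower tail we may assume that $m/A>1$. Let $j=\lceil m/A\rceil$, and choose an integer $M$ with $C_0M^{-1/\delta}\leq c_0/2$. Then $Mj\leq c_0m$, and
\[
\E N_j\geq\frac{n(\theta(j)-\theta(Mj))}{Mj}\geq\frac{c_0}{2M}\,nj^{-(\delta+1)/\delta}\geq cA^{(\delta+1)/\delta}.
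\]

For the upper tail we may assume that $k=Am\leq n$. Choose $C_1\geq1$ with $4e^2C_0\leq C_1^{1/\delta}$, and let $j=\lceil C_1(n/k)^\delta\rceil$ and $r=\lfloor k/(2j)\rfloor$. Then $j\leq2C_1mA^{-\delta}\leq c_0m$ and $r\geq k/(4j)\geq A^{\delta+1}/(8C_1)$. Since $r!\geq(r/e)^r$,
\[
\Prob(|\Cmax|\geq k)\leq\Big(\frac{4eC_0nj^{-1/\delta}}k\Big)^r\leq e^{-r},
\]
as required.\qed

\subsection{Proofs of Lemmas \ref{Q}, \ref{split} and \ref{return}}\label{aux}

\begin{proof}[\textbf{Proof of Lemma \ref{Q}}]
The first claim is trivial for $f=0$. For $f>0$, the function $h\mapsto J(f,h)+\kappa fh$ is convex, with derivative $\kappa f-(f/(1-e^{-h})-1)_+$. So it is minimised when $1-e^{-h}=f/(1+\kappa f)$, that is, at $h_0=\log(1+\kappa f)-\log(1-(1-\kappa)f)$. Its value there is
\[
f\log(1+\kappa f)+\ell(1-f)+(1-(1-\kappa)f)h_0=Q_\kappa(f).
\]
Differentiating gives $Q_\kappa(0)=Q_\kappa'(0)=0$, $Q_\kappa''(0)=2\kappa$ and
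\[
Q_\kappa'''(f)=\frac1{(1-f)^2}-\frac{\kappa^3}{(1+\kappa f)^2}-\frac{(1-\kappa)^3}{(1-(1-\kappa)f)^2}\geq\frac{1-\kappa^3-(1-\kappa)^3}{(1-f)^2}\geq3\kappa(1-\kappa).
\]
The remaining claims follow.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{split}}]
Root the tree. Among the vertices with at least $j$ edges below them, let $v$ be one farthest from the root. Each branch at $v$, meaning an edge to a child together with everything below that child, has at most $j$ edges. So some union of these branches is a subtree with between $j$ and $2j-1$ edges, and removing it leaves a tree with the same root. After $r-1$ such removals at least $2jr-1-(r-1)(2j-1)\geq j$ edges remain, so we can perform $r$ of them. This gives $T_1,\dots,T_r$. Let $U_i$ be the set of lower endpoints of the edges of $T_i$. These sets are disjoint, because distinct edges have distinct lower endpoints.
\end{proof}

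\begin{proof}[\textbf{Proof of Lemma \ref{return}}]
Let $\FF_t$ be the set of darts with tail in $S_t$ other than $z_1,\bar z_1,\dots,z_t,\bar z_t$, and put $W_t=\sum_{x\in\FF_t}r_{S_t}(x)$. We obtain $\FF_t$ from $\FF_{t-1}$ by removing $z_t$ and adding its followers. In particular $|\FF_T|=d|S_0|+(d-2)T\geq(d-2)k$. We first bound the increments of $W_t$ from above, and then bound $W_T$ from below.

\textit{Step 1: $W_t-W_{t-1}\leq2(D-s)\rho_t$.} Write $r_{S_t}=r'+r''$, where $r'$ counts the paths ending in $S_{t-1}$ and $r''$ those ending at $w_t$. Let $X'$ and $X''$ be the sums of $r'$ and $r''$ over the followers of $z_t$, so that $X'+X''=D\rho_t$. Since $r_{S_{t-1}}\geq r'$, \eqref{harm} gives $r_{S_{t-1}}(z_t)\geq(s/D)X'$.

Now let $x\in\FF_{t-1}\setminus\{z_t\}$ and consider a path counted by $r''(x)$. Its last dart is not $z_t$: it is either $x$ itself or a dart with tail outside $S_{t-1}$. This has two consequences. First, the path can be extended by $\bar z_t$, which leads into $S_{t-1}$. Hence $r_{S_{t-1}}(x)\geq r'(x)+(s/D)r''(x)$, that is,
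\[
r_{S_t}(x)-r_{S_{t-1}}(x)\leq(1-s/D)r''(x).
\]
Second, the reversed path starts with a follower of $z_t$ and is counted by $X'$. Hence the sum of $r''(x)$ over all such $x$ is at most $X'$. Altogether, using $D\geq2$,
\[
W_t-W_{t-1}\leq X'+X''-\frac sDX'+\Big(1-\frac sD\Big)X'\leq2\Big(1-\frac sD\Big)(X'+X'')=2(D-s)\rho_t.
\]

\textit{Step 2: a differential inequality.} Fix $S=S_T$ and $\FF=\FF_T$. Let $r$ be the function $r_S$ with $s$ replaced by a variable $\beta\in(0,1)$, and put $W(\beta)=\sum_{x\in\FF}r(x)$. This is a power series in $\beta$ with non-negative coefficients, and $W(s)=W_T$. We show that
\begin{equation}\label{riccati}
W'(\beta)\geq\frac{(|\FF|-W(\beta))^2}{dn(1-\beta)^2}-2k.
\end{equation}
For $v\notin S$ let $\sigma_v$ be the sum of $r$ over the darts with tail $v$. Let $P_1=\sum_{v\notin S}\sigma_v^2$, and let $P_2$ be the sum of $r(x)^2$ over the darts with tail outside $S$.

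Darts outside $\FF$ with tail in $S$ also have their head in $S$. So $W'(\beta)$ is the sum of $(l-1)\beta^{l-2}D^{-(l-1)}$ over all paths $x_1,\dots,x_l$ from $S$ to $S$ whose $l-1$ intermediate vertices lie outside $S$. Cut such a path at one of its $l-1$ intermediate positions and reverse the first part. This gives an ordered pair of paths that leave some $v\notin S$ along distinct darts and stop on reaching $S$, and every such pair arises exactly once. Hence
\[
W'(\beta)=(P_1-P_2)/D.
\]
If $x$ has tail $v\notin S$, then \eqref{harm} reads $r(\bar x)=(\beta/D)(\sigma_v-r(x))$. The remaining $dk$ darts, those with head in $S$, have $r=1$. Summing $r$ over all darts, first by heads and then by tails, we obtain
\[
dk+\beta\sum_{v\notin S}\sigma_v=\sum_{v\notin S}\sigma_v+W(\beta)+dk-|\FF|.
\]
So $\sum_{v\notin S}\sigma_v=(|\FF|-W(\beta))/(1-\beta)$. Summing $r^2$ by heads gives
\[
P_2\leq dk+\frac{(d-2)P_1+P_2}{D^2},\qquad\text{that is,}\qquad P_2\leq\frac{P_1}d+\frac{D^2k}{d-2},
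\]
where we used $D^2-1=d(d-2)$. Thus $W'(\beta)\geq P_1/d-2k$. Now \eqref{riccati} follows from the Cauchy-Schwarz inequality $P_1\geq(\sum_v\sigma_v)^2/n$.

\textit{Step 3: conclusion.} Put $\epsilon=a^{1/4}$ and $W^*=(d-2)^2k^2L/(dn)$, so that $\epsilon k/3\leq W^*\leq\epsilon(d-2)k$. We claim that $W_T\geq(1-9\epsilon)W^*$. We may assume that $W_T\leq W^*$, in which case $|\FF|-W(\beta)\geq(1-\epsilon)(d-2)k$ for all $\beta\leq s$. Integrating \eqref{riccati} from $1-\epsilon^2$ to $s=1-\epsilon^3$ gives
\[
W_T\geq(1-\epsilon)^3W^*-2k\epsilon^2\geq(1-9\epsilon)W^*,
\]
as claimed. Since $a^3n\geq1$, we also have $W_0\leq2d/a\leq18W^*/L\leq18\epsilon W^*$. Finally $D-s\leq(d-2)(1+\epsilon)$, so Step 1 yields
\[
2(d-2)(1+\epsilon)\sum_{t=1}^T\rho_t\geq W_T-W_0\geq(1-27\epsilon)W^*.
\]
The lemma follows, because $(1-27\epsilon)/(1+\epsilon)\geq1-28\epsilon$.
\end{proof}

\section*{Appendix}
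\begin{proof}[Proof of Proposition \ref{sellke}]
Let $B_0=\emptyset$, and let $B_t$ be the set of vertices of $G(K)$ at distance less than $t$ from a marked vertex. We show that $(B_t)$ and $(S_t)$ have the same law. Both $B_1$ and $S_1$ contain each vertex independently with probability $1-e^{-b}$.

Let $t\geq1$. Given $B_0,\dots,B_t$, the edges between $B_t\setminus B_{t-1}$ and $[n]\setminus B_t$ have not been inspected. So the vertices $i\notin B_t$ join $B_{t+1}$ independently, with probabilities $1-\exp\{-\sum_{j\in B_t\setminus B_{t-1}}K_{ij}\}$.

Given $S_0,\dots,S_t$, the thresholds of the vertices $i\notin S_t$ are independent exponential variables conditioned to exceed $H_i(S_{t-1})$. By lack of memory, these vertices join $S_{t+1}$ independently, with probabilities
\[
1-e^{-(H_i(S_t)-H_i(S_{t-1}))}=1-\exp\Big\{-\sum_{j\in S_t\setminus S_{t-1}}K_{ij}\Big\}.
\]
The transition probabilities agree, and the result follows by induction.
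\end{proof}

\end{document}
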